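# Deterministic and linear-time algorithms for maximum common induced subgraph parameterized by cluster vertex deletion number

Claude

*Autonomous unpublished manuscript*

## Abstract

Koana, Kumabe, and Otachi gave randomized FPT algorithms for Induced Subgraph Isomorphism (ISI) and Maximum Common Induced Subgraph (MCIS), parameterized by the cluster vertex deletion number $k$. They asked whether deterministic FPT algorithms exist. We answer this for both problems with a deterministic $2^{O(k^3)}n^{O(1)}$-time algorithm. We also obtain the optimal dependence on the input size: a second deterministic algorithm runs in $O(n+m)+f(k)$ time, and also in $O(m)+2^{2^{O(k)}}n^{1+o(1)}$ time. The double exponential is necessary. Under the Strong Exponential Time Hypothesis (SETH), even ISI has no $2^{2^{o(k)}}(n+m)^{2-\varepsilon}$-time algorithm. Our main tool is a deterministic FPT algorithm for finding a flow that uses at most one arc of each color.

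## 1 Introduction

A standard way to compare two graphs is to find the largest graph that occurs in both as an induced subgraph. This leads to the following problems.

> **Induced Subgraph Isomorphism (ISI)**
> **Input:** Graphs $G_1$ and $G_2$.
> **Question:** Is $G_2$ isomorphic to an induced subgraph of $G_1$?

> **Maximum Common Induced Subgraph (MCIS)**
> **Input:** Graphs $G_1$ and $G_2$, and an integer $h$.
> **Question:** Is $\operatorname{mcis}(G_1,G_2)\ge h$?

Here $\operatorname{mcis}(G_1,G_2)$ is the largest number of vertices in a common induced subgraph. Taking $h=|V(G_2)|$ gives ISI.

Let $\operatorname{cvd}(G)$ be the least number of vertices whose removal turns $G$ into a *cluster graph*, that is, a disjoint union of cliques. Throughout, $k=\operatorname{cvd}(G_1)+\operatorname{cvd}(G_2)$, and $n$ and $m$ are the total numbers of vertices and edges in the two graphs.

**Prior work on structural parameterization.** Both problems are NP-hard on disjoint unions of paths [8]. They are FPT for vertex cover number [1], vertex integrity [10], and twin cover number [12]. For the parameter $k$, Hanaka et al. [12] gave a deterministic $n^{O(k)}$-time algorithm and an FPT approximation scheme.

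Koana, Kumabe, and Otachi [14] then solved ISI in randomized $k^{O(k)}n^{O(1)}$ time and MCIS in randomized $2^{O(k^2)}n^{O(1)}$ time. Both dependences on $k$ are optimal under ETH [2, 14]. Their algorithms solve a colored matching problem by polynomial identity testing. They showed that derandomizing this subroutine would give a deterministic FPT algorithm for Exact Matching, and they left deterministic FPT algorithms for ISI and MCIS open.

### 1.1 Our contributions

We show that neither problem needs randomness to be FPT.

**Theorem 1.1.** *MCIS, and hence ISI, can be solved deterministically in $2^{O(k^3)}n^{O(1)}$ time.*

A larger dependence on $k$ makes the running time linear in the input.

**Theorem 1.2.** *MCIS, and hence ISI, can be solved deterministically in $O(n+m)+f(k)$ time for some function $f$. The same algorithm runs in $O(m)+2^{2^{O(k)}}n^{1+o(1)}$ time, where the $o(1)$ term is independent of $k$.*

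The dependence on $k$ in the second bound cannot be reduced, even if we allow any truly subquadratic dependence on the input size.

**Theorem 1.3.** *Assuming SETH, there is no $\varepsilon>0$ for which ISI can be solved in $2^{2^{o(k)}}(n+m)^{2-\varepsilon}$ time.*

Theorem 1.1 does not match the dependence on $k$ of the randomized algorithms in [14]. We leave that gap open.

Both algorithms rest on the following problem. A set of arcs or edges is *rainbow* if it has at most one member of each color. Uncolored members are unrestricted.

> **Rainbow Flow**
> **Input:** A directed multigraph $D$, vertices $s\ne t$, a set $A$ of additional arcs with colors in $[r]$, and an integer $d\le r$.
> **Question:** Is there a rainbow set $F\subseteq A$ such that $D+F$ has $d$ arc-disjoint $s$–$t$ paths?
> **Parameter:** $r$.

**Proposition 1.4.** *An instance of Rainbow Flow of size $M$ can be solved deterministically in $2^{O(r^3)}M$ time.*

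The matching problem in [14] is weighted and requires every color exactly once. We show that MCIS needs only an unweighted problem in which colors are optional. This is how we avoid Exact Matching.

### 1.2 Further Related Work

Our description of a common subgraph (Lemma 2.4) reformulates the decomposition in [14]. Hanaka et al. [12] used the fact that removing the deletion sets changes the optimum only slightly.

Our selection procedure (Lemma 2.1) combines two known branching methods. One is branching on important separators [7, 16]. The other is branching on the span of rejected elements, as used by Huang and Ward [13] for matroids. Its one-sided special case is essentially the fault-tolerant reachability theorem of Baswana, Choudhary, and Roditty [3], which Lokshtanov et al. [15] related to important separators. Section 2.3 uses the standard range-searching decomposition of dominance relations [4]. Bumpus et al. [6] study running times of the form $O(n)+f(k)$ in general.

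A preprint of Du [9] claims a deterministic polynomial-time algorithm for bipartite Exact Matching. We have not verified this claim, and Goel's later account [11] does not list the bipartite case as solved. If correct, it would derandomize the algorithms of [14] with their original dependence on $k$. It would not give Theorem 1.2, and we do not use it.

### 1.3 Preliminaries

We write $[r]=\{1,\dots,r\}$ and work on a word RAM. For a vertex set $Y$ in a directed multigraph $D$, let $\delta_D^+(Y)$ and $\delta_D^-(Y)$ be the numbers of arcs leaving and entering $Y$. Both functions are submodular.

For disjoint sets $S$ and $T$, let $\lambda_D(S,T)$ be the minimum of $\delta_D^+(Y)$ over $S\subseteq Y\subseteq V(D)\setminus T$. A minimizer is a *source side* of a minimum $(S,T)$-cut, and its complement is a *sink side*. We use these standard facts.

- Source sides are closed under union and intersection.
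- The smallest source side is the set reachable from $S$ in the residual graph of any maximum flow.
- If $v\notin S$ lies in the smallest source side, then adding $v$ to $T$ increases $\lambda_D(S,T)$. The symmetric statement holds for the smallest sink side.
- With $O(K+1)$ graph searches, we can either find these sides or conclude that $\lambda_D(S,T)>K$.

A set $Y\ni s$ is *closest* if $\delta_D^+(Y')>\delta_D^+(Y)$ whenever $s\in Y'\subsetneq Y$.

We also use three published results.

**Perfect hashing [17].** For $b\le N$, there is a family of $2^{O(b)}\log N$ maps $[N]\to[b]$ such that every set of size at most $b$ is mapped injectively by some member. It can be constructed deterministically in $2^{O(b)}N\log N$ time.

**Maximum flow [5].** A maximum flow in a network with $M$ arcs and integer capacities at most $U$ can be computed deterministically in $M^{1+o(1)}\log U$ time.

**Orthogonal Vectors [18].** Given two sets of $N$ binary vectors of dimension $\lceil\log^2N\rceil$, the task is to decide whether a vector of the first is orthogonal to a vector of the second. Assuming SETH, there is no $O(N^{2-\varepsilon})$-time algorithm for any $\varepsilon>0$.

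### 1.4 Technical Overviews

**Overview for Proposition 1.4.** We compute $2^{O(r^2)}$ colored arcs, one of which belongs to a solution, and branch on them. A minimal solution has a "first" colored arc. We can exchange it for any arc of its color whose tail lies in a certain set $Y$ and whose head lies in a certain set $R$, provided we also reroute. We know neither set. However, $Y$ is closest and few arcs cross the boundaries of $Y$ and $R$. This suffices to list a small set of candidates.

**Overview for Theorem 1.1.** After guessing how the deletion sets are used, it remains to match the cliques of $G_1$ with those of $G_2$. Prices derived from clique sizes show that an optimal matching has only $O(k)$ exceptional pairs. An exceptional pair that does not increase the objective becomes an optional color. For every other exceptional pair, one of its cliques can be described with few bits. We guess this description and force the pair with an uncolored gadget.

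**Overview for Theorems 1.2 and 1.3.** There are only $n^{1-\Omega_k(1)}$ types of cliques, and their compatibility is determined by comparisons in $2^{O(k)}$ coordinates. For fixed $k$, this yields a flow network of sublinear size. Conversely, $k$ vertices can encode $2^{\Omega(k)}$ coordinates of an Orthogonal Vectors instance.

## 2 FPT algorithms for ISI and MCIS

We first solve Rainbow Flow, then reduce MCIS to it, and finally compress the reduction.

### 2.1 Rainbow Flow

**Selecting candidates.** The next lemma lists candidates without knowing the sets that they must meet.

**Lemma 2.1.** *Let $D$ and $D'$ be directed multigraphs with $s\in V(D)$ and $t'\in V(D')$. Let $A$ be a set of items, each with a tail in $D$ and a head in $D'$. Given $K$, we can compute a set $A'\subseteq A$ of size $2^{O(K)}$, in time $2^{O(K)}$ times the input size, with the following property.*

*Suppose that*

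- *$Y\ni s$ is closest in $D$ and $\delta_D^+(Y)\le K$;*
- *$R\subseteq V(D')$ satisfies $\delta_{D'}^-(R)\le K$;*
- *some item $a^*$ has its tail in $Y$, and its head reaches $t'$ within $D'[R]$.*

*Then some item of $A'$ has its tail in $Y$ and its head in $R$.*

*Proof.* We use a recursive procedure. A call has a current item set $A$, a current graph $D'$, a budget $\kappa$, a set $U\subseteq V(D)\setminus\{s\}$, and disjoint sets $B,W\subseteq V(D')$. Initially $\kappa=K$, $U=B=\emptyset$, and $W=\{t'\}$. Put
$$\alpha=\lambda_D(\{s\},U),\qquad \beta=\lambda_{D'}(B,W).$$
We omit every recursive call that would violate $s\notin U$ or $B\cap W=\emptyset$.

1. If $\alpha>K$ or $\beta>\kappa$, return. Otherwise let $Y_0$ be the smallest source side of a minimum $(\{s\},U)$-cut. Delete the items whose tail is outside $Y_0$ or whose head is in $B$.
2. Suppose the smallest sink side of a minimum $(B,W)$-cut contains the head of an item. Output one such item $a$. Make one call with its tail added to $U$, and another with its head added to $B$. Then return.
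3. Otherwise $\lambda_{D'}(B\cup\operatorname{heads}(A),W)=\beta$. If $\beta=0$, return. Let $W'$ be the largest sink side of a minimum $(B\cup\operatorname{heads}(A),W)$-cut, and choose an arc $uv$ entering $W'$. Make two calls:
   - (a) replace $W$ by $W'$, delete $uv$ from $D'$, and decrease $\kappa$ by one;
   - (b) replace $W$ by $W'\cup\{u\}$.

Let $A'$ consist of all items output.

*Running time.* Consider $\mu=K-\alpha+2\kappa-\beta$. It is initially $3K$, and it is nonnegative in every call that passes Step 1.

The calls in Step 2 increase $\alpha$ and $\beta$, respectively. Call 3(a) decreases $\kappa$ by one and $\beta$ by at most one. Thus these three calls decrease $\mu$.

Call 3(b) does not decrease $\beta$. Suppose it leaves $\beta$ unchanged. The child deletes no items in Step 1. Its smallest sink side strictly contains $W'$, avoids $B$, and has $\beta$ entering arcs. By the maximality of $W'$, this side contains a head. So the child performs Step 2.

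Hence $\mu$ decreases at least once in every two levels. There are $2^{O(K)}$ calls, each requiring $O(K+1)$ graph searches.

*Correctness.* Fix $Y$, $R$, and $a^*$. Say that a call is *consistent* if $a^*\in A$, $U\cap Y=\emptyset$, and the current graph $D'$ has a set $R'$ such that

- $W\subseteq R'$, $B\cap R'=\emptyset$, and $\delta^-(R')\le\kappa$;
- every head of a current item that lies in $R'$ also lies in $R$;
- the head of $a^*$ reaches $W$ within $D'[R']$.

The initial call is consistent with $R'=R$. We show that a consistent call either outputs a required item or has a consistent child.

A consistent call passes the test in Step 1. Since $Y_0\cup Y$ avoids $U$, we have $\delta^+(Y_0\cup Y)\ge\delta^+(Y_0)$. Submodularity gives $\delta^+(Y_0\cap Y)\le\delta^+(Y)$. As $Y$ is closest, $Y\subseteq Y_0$. Therefore $a^*$ is not deleted.

In Step 2, the first child is consistent if the tail of $a$ is outside $Y$. The second is consistent if the head of $a$ is outside $R'$. If neither holds, $a$ is a required item.

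In Step 3, the path from the head of $a^*$ to $W$ enters the smallest sink side, so $\beta>0$. The set $R'\cap W'$ contains $W$ and avoids $B$, so $\delta^-(R'\cap W')\ge\beta=\delta^-(W')$. By submodularity, $R''=R'\cup W'$ satisfies $\delta^-(R'')\le\kappa$. It avoids $B$ and contains the same heads as $R'$.

If $u\in R''$, then $R''$ shows that child (b) is consistent. Otherwise $uv$ enters $R''$. Deleting it reduces $\delta^-(R'')$ and preserves all paths inside $R''$, so child (a) is consistent. ∎

**Finding an arc of a solution.** We now apply the lemma to a layered copy of the network.

**Lemma 2.2.** *Given a Rainbow Flow instance of size $M$ with $\lambda_D(\{s\},\{t\})<d$, we can compute a set of $2^{O(r^2)}$ colored arcs in $2^{O(r^2)}M$ time. If the instance has a solution, then some solution contains an arc of this set.*

*Proof.* For every nonempty sequence $c_1,\dots,c_j$ of distinct colors, construct $D'$ as follows. Take $j$ disjoint copies of $D$, writing $(v,i)$ for the copy of $v$ in layer $i$. For every $i<j$ and every arc $uv$ of color $c_{i+1}$, add an arc from $(u,i)$ to $(v,i+1)$.

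Apply Lemma 2.1 with $t'=(t,j)$ and $K=r^2$. The items are the arcs $uv$ of color $c_1$, with tail $u$ and head $(v,1)$. Return the union of the outputs. There are $2^{O(r\log r)}$ sequences, so the size and time bounds follow.

For correctness, let $F$ be an inclusion-minimal solution. It is nonempty. Fix $d$ arc-disjoint $s$–$t$ paths in $D+F$. By minimality, they use every arc of $F$.

For $e\in F$, the minimum $s$–$t$ cut in $D+F-e$ has size $d-1$. Let $Y_e$ be its smallest source side. Then $e$ leaves $Y_e$, and $Y_e$ is a source side of a minimum cut, of size $d$, in $D+F$. Choose $e$ with $|Y_e|$ minimum and put $Y=Y_e$.

**Claim.** *No arc of $F$ has its head in $Y$. Moreover, $Y$ is closest in $D$.*

Each of the $d$ paths leaves $Y$ exactly once and never enters it. Thus an arc $e'\in F$ with its head in $Y$ would also have its tail in $Y$. The set $Y\cap Y_{e'}$ defines a minimum cut in $D+F$, and $e'$ leaves it. It therefore defines a minimum cut in $D+F-e'$, which gives $Y_{e'}\subseteq Y$. The head of $e'$ makes this inclusion strict, contradicting the choice of $e$.

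Now let $s\in Y'\subsetneq Y$. By the definition of $Y_e$,
$$\delta^+_{D+F-e}(Y')>\delta^+_{D+F-e}(Y).$$
Every arc of $F-e$ leaving $Y'$ also leaves $Y$. Hence $\delta_D^+(Y')>\delta_D^+(Y)$, which proves the claim.

Let $Q$ be the path containing $e$. By the claim, $e$ is its first colored arc. Let $c_1,\dots,c_j$ be the colors on $Q$ in order, and let $F'$ consist of the arcs of $F$ outside $Q$. The other $d-1$ paths form a flow in $D+F'$. Denote its residual graph by $D_{\rm res}$.

This flow is maximum in $D+F-e$, where its residual reachable set is $Y$. No arc of $F$ has its head in $Y$, so every vertex of $Y$ is also reachable from $s$ in $D_{\rm res}$.

Let $R_j$ be the set of vertices that reach $t$ in $D_{\rm res}$. For $i<j$, let $R_i$ be the set of vertices that reach, in $D_{\rm res}$, either

- a vertex of $R_{i+1}$, or
- the tail of an arc of color $c_{i+1}$ whose head is in $R_{i+1}$.

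No residual arc enters $R_i$. Consequently every arc of $D$ entering $R_i$ is used by one of the $d-1$ paths, and none of these paths leaves $R_i$. It follows that $\delta_D^-(R_i)\le d-1$.

Put $R=\bigcup_i(R_i\times\{i\})$. By the definition of $R_i$, no arc between layers enters $R$. Hence $\delta_{D'}^-(R)\le j(d-1)\le K$.

The uncolored arcs of $Q$ belong to $D_{\rm res}$. Following $Q$ backward from $t$, we see that its part after $e$ lifts to a path in $D'[R]$ ending at $t'$. Also $\delta_D^+(Y)\le d-1$. Lemma 2.1, with $a^*=e$, therefore outputs an arc $a$ of color $c_1$ with its tail in $Y$ and its head in $R_1$.

We can walk from $s$ to the tail of $a$ in $D_{\rm res}$ and traverse $a$. We can then reach $t$ using residual arcs and at most one arc of each color $c_2,\dots,c_j$. None of $c_1,\dots,c_j$ occurs in $F'$. Adding these colored arcs to $F'$ and augmenting gives a solution containing $a$. ∎

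*Proof of Proposition 1.4.* Accept if $D$ already has $d$ arc-disjoint paths. Otherwise branch over the arcs given by Lemma 2.2. In each branch, move the chosen arc into $D$ and delete the other arcs of its color. The depth is at most $r$, and each node has $2^{O(r^2)}$ children. ∎

We will use the following form of the proposition.

**Corollary 2.3.** *Consider a network of size $M$ with integer capacities, in which some unit-capacity arcs have colors in $[r]$. We can decide whether there is a flow of a prescribed value with rainbow support using one maximum-flow computation and $2^{O(r^3)}M$ additional time.*

*Proof.* Compute a maximum flow on the uncolored arcs, and let $d$ be the missing value. Accept if $d\le0$. Reject if $d>r$, since each colored arc adds at most one unit. Otherwise form the residual network of the uncolored arcs and replace each arc of capacity $c$ by $\min(c,d)$ parallel arcs. Apply Proposition 1.4. ∎

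### 2.2 Maximum Common Induced Subgraph

We first compute cluster vertex deletion sets $X_i$ of $G_i$ with
$$p:=|X_1|+|X_2|\le3k.$$
To do so, insert the vertices one at a time, maintaining a cluster graph on the retained vertices. Retain a new vertex $v$ if its retained neighbors form either an empty set or one whole cluster. Otherwise $v$ has neighbors in two clusters, or both a neighbor and a non-neighbor in one cluster. In $O(1+\deg v)$ time we find an induced three-vertex path, and we move its vertices to $X_i$. These paths are disjoint, which proves the size bound. The total time is $O(n+m)$.

Let $\mathcal C_i$ be the family of components of $G_i-X_i$, padded with empty cliques to have exactly $n$ members. We call it *side $i$*.

**Structure of a common subgraph.** A *template* consists of the following data.

- A graph $H_0$ with a vertex partition $I,J_1,J_2$, where each $H_0[J_i]$ is a cluster graph.
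- Induced embeddings $\psi_i$ of $H_0[I\cup J_i]$ into $G_i[X_i]$.
- A set of *special roles*. Each is a pair $(T_1,T_2)\ne(\emptyset,\emptyset)$, where $T_i$ is empty or a component of $H_0[J_i]$. Every such component occurs in exactly one role.

There are $2^{O(p^2)}$ templates. We also allow the *ordinary role* $0=(\emptyset,\emptyset)$. For a role $\rho=(T_1,T_2)$, put $|\rho|=|T_1|+|T_2|$. Then $|I|+\sum_\rho|\rho|\le p$.

The *signature* of a vertex $x$ in $C\in\mathcal C_i$ is the set of $z\in I\cup J_i$ for which $\psi_i(z)$ is adjacent to $x$. The clique $C$ *hosts* $\rho$ if there is an injection $T_{3-i}\to C$ that sends each $z$ to a vertex of signature $N_{H_0}(z)\cap(I\cup J_i)$.

In that case, for $S\subseteq I$, let $v_\rho(C)[S]$ count the vertices of signature $S\cup T_i$ outside the image. This vector does not depend on the injection. If $C_1\in\mathcal C_1$ and $C_2\in\mathcal C_2$ both host $\rho$, define
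$$w_\rho(C_1,C_2)=\sum_{S\subseteq I}\min\{v_\rho(C_1)[S],\,v_\rho(C_2)[S]\}.$$

An *assignment* is a perfect matching between $\mathcal C_1$ and $\mathcal C_2$ in which every pair has a role hosted by both its cliques. Each special role is used at most once. The *value* of the assignment is $|I|$ plus the sum of $w_\rho+|\rho|$ over its pairs.

**Lemma 2.4.** *The maximum value over all templates and assignments is $\operatorname{mcis}(G_1,G_2)$.*

*Proof.* Let $H$ have induced embeddings $\phi_i$ into $G_i$. Put
$$I=\phi_1^{-1}(X_1)\cap\phi_2^{-1}(X_2),\qquad J_i=\phi_i^{-1}(X_i)\setminus I.$$
Let $H_0=H[I\cup J_1\cup J_2]$, let $\psi_i$ be the restriction of $\phi_i$, and let $Z=V(H)\setminus V(H_0)$.

The map $\phi_{3-i}$ embeds $H[J_i\cup Z]$ into a cluster graph. Thus, for each component $Q$ of $H[Z]$, the set $T_i=N_H(Q)\cap J_i$ is empty or a component of $H[J_i]$. It is complete to $Q$ and has no other neighbors in $Z$. Form the triple $(T_1,T_2,Q)$. For each component of $H[J_1]$ or $H[J_2]$ not yet included, form a triple whose other two entries are empty. These triples determine the special roles.

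On side $i$, the nonempty sets $T_{3-i}\cup Q$ are mapped into distinct cliques. Give each triple these cliques, using a fresh empty clique when the set is empty. Its pair hosts $(T_1,T_2)$ and has weight at least $|Q|$. Match the remaining cliques with the ordinary role. The resulting value is at least $|V(H)|$.

Conversely, take an assignment and delete the vertices of unused roles from $H_0$. For each pair $(C_1,C_2)$ with role $\rho=(T_1,T_2)$, add a new clique. For each $S\subseteq I$, give it $\min\{v_\rho(C_1)[S],v_\rho(C_2)[S]\}$ vertices whose neighborhood in $H_0$ is $S\cup T_1\cup T_2$.

To embed this graph into $G_i$, use $\psi_i$ on $I\cup J_i$. For each pair, use the hosting injection on $T_{3-i}$, and map the new clique to the vertices counted by $v_\rho(C_i)$. Signatures preserve adjacency to $I\cup J_i$. Two of the other vertices are adjacent exactly when they belong to the same pair, and the same holds for their images. We obtain a common induced subgraph whose order is the value of the assignment. ∎

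**Prices and losses.** For an integer $\theta\ge1$, let $a_i(\theta)$ count the cliques on side $i$ of size at least $\theta$. Allocate $\theta$ to side 1 if $a_1(\theta)\le a_2(\theta)$, and to side 2 otherwise. The *price* $y(C)$ is the number of integers in $[|C|]$ allocated to the side of $C$. Then
$$y(C_1)+y(C_2)\ge\min\{|C_1|,|C_2|\}.\tag{1}$$

The total price is $y^*=\sum_\theta\min\{a_1(\theta),a_2(\theta)\}$. Pairing the cliques in order of size gives a common cluster subgraph on $y^*$ vertices. Hence $\operatorname{mcis}(G_1,G_2)\ge y^*$.

The *loss* of a pair with role $\rho$ is $y(C_1)+y(C_2)-w_\rho(C_1,C_2)$. It is nonnegative by (1). The value of an assignment equals
$$|I|+y^*+\sum_{\text{pairs}}(|\rho|-\text{loss}).\tag{2}$$
An assignment of value $\operatorname{mcis}(G_1,G_2)$ therefore has total loss at most $p$. Call a pair *exceptional* if it has a special role or positive loss. Such an assignment has at most $2p$ exceptional pairs.

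The next lemma restricts the pairs that contribute positively to (2). We write $\|v\|$ for the sum of the entries of $v$.

**Lemma 2.5.** *Suppose $(C_1,C_2)$ has loss less than $|\rho|$ with role $\rho$. If $|C_i|\le|C_{3-i}|$, then $\|v_0(C_i)\|<|\rho|$.*

*Proof.* By (1) and the definition of the weight,
$$|C_i|-|\rho|<w_\rho(C_1,C_2)\le|C_i|-|T_{3-i}|.$$
Thus $T_i\ne\emptyset$, so $v_0(C_i)$ and $v_\rho(C_i)$ count disjoint sets of vertices. It follows that $\|v_0(C_i)\|\le|C_i|-w_\rho(C_1,C_2)<|\rho|$. ∎

A pair is *tight* if it has loss zero with the ordinary role. The *key* of a clique $C$ is $(v_0(C),y(C))$ if $y(C)\le\|v_0(C)\|$, and is $\bot$ otherwise. A clique with key $\bot$ is in no tight pair. Thus cliques on the same side with equal keys have the same tight partners.

**Guesses.** We enumerate a template and $r\le2p$ *labels*, intended for the exceptional pairs. For each label $j\in[r]$, we guess a role $\rho_j$ and an integer $0\le\ell_j\le p$. No special role may be repeated.

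Call $j$ *profitable* if $\ell_j<|\rho_j|$. For each profitable label, we also guess a side $i_j$ and a key. This key is either $\bot$ or has a vector whose entries sum to less than $|\rho_j|$. There are $2^{O(p|\rho_j|)}$ such keys. Since $\sum_j|\rho_j|\le p$, there are $2^{O(p^2)}$ choices so far.

Finally, we guess a *marking* of the cliques by labels. We try every composition of a perfect hash function into $[4p]$ with a map $[4p]\to[r]$. For any prescribed labels on at most $4p$ cliques, one of these markings agrees with them. (If there are fewer than $4p$ cliques, we try all markings. If $r=0$, nothing is marked.)

In total there are $2^{O(p^2)}\log n$ guesses. The *value* of a guess is
$$|I|+y^*+\sum_{j=1}^r(|\rho_j|-\ell_j).$$

**Constructing a matching instance.** A pair is *$j$-admissible* if both cliques are marked $j$, both host $\rho_j$, and their loss with this role is at most $\ell_j$. We build a bipartite multigraph $\Gamma$, starting with sides $\mathcal C_1$ and $\mathcal C_2$.

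- Each tight pair is an uncolored edge.
- If $j$ is not profitable, each $j$-admissible pair is an edge of color $j$.
- If $j$ is profitable, let $\mathcal K_j$ consist of the cliques on side $i_j$ that have mark $j$ and the guessed key. Add a vertex $z_j$ on side $i_j$, joined to every clique that forms a $j$-admissible pair with some member of $\mathcal K_j$. Add a vertex $z'_j$ on the other side, joined to every member of $\mathcal K_j$. These edges are uncolored.

**Correctness.**

**Lemma 2.6.** *The largest value of a guess for which $\Gamma$ has a rainbow perfect matching is $\operatorname{mcis}(G_1,G_2)$.*

*Proof.* Take an optimal template and assignment. Label its exceptional pairs and guess their roles and losses. For each profitable pair, guess the side and key of its smaller clique, as Lemma 2.5 permits. Choose a marking that gives both cliques of each exceptional pair their label.

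All pairs other than the profitable ones are edges of $\Gamma$. Replace a profitable pair $(C,C^+)$, where $C\in\mathcal K_j$, by the edges $Cz'_j$ and $z_jC^+$. This is a rainbow perfect matching. By (2), the guess has the optimal value.

Conversely, suppose $\Gamma$ has a rainbow perfect matching. We remove the gadgets one at a time. For a profitable label $j$, let $C^+$ be the partner of $z_j$. Choose $C\in\mathcal K_j$ that forms a $j$-admissible pair with $C^+$, and let $C'\in\mathcal K_j$ be the partner of $z'_j$.

Suppose $C\ne C'$. Since $C$ has mark $j$, all its edges other than $Cz'_j$ are uncolored tight edges. The cliques $C$ and $C'$ have the same key, so we can exchange their partners. We may therefore assume that $C=C'$. Remove $z_j$ and $z'_j$, and pair $C$ with $C^+$ using role $\rho_j$.

After all gadgets are removed, give each edge of color $j$ the role $\rho_j$. Give the remaining tight edges the ordinary role. This is an assignment. Every profitable label is used, every used label $j$ has loss at most $\ell_j$, and every unused label satisfies $|\rho_j|-\ell_j\le0$. By (2), the value of the assignment is at least the value of the guess. Lemma 2.4 completes the proof. ∎

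*Proof of Theorem 1.1.* For each guess, we construct $\Gamma$ in polynomial time by counting signatures. Orient its edges from side 1 to side 2, attach a source and a sink, and give all arcs unit capacity. Corollary 2.3 tests for a rainbow perfect matching in $2^{O(p^3)}n^{O(1)}$ time. The result follows from Lemma 2.6 and $p\le3k$. ∎

### 2.3 A Linear-Time Implementation

Put $\Delta=2^p$ and $\gamma=2^{-3k-2}$, so that $1/(\Delta+1)\ge2\gamma$. We may assume $n\ge4\Delta$, since otherwise Theorem 1.1 already gives the bounds in Theorem 1.2.

**Compressing the vertices.** The *type* of a clique on side $i$ consists of $i$ and the multiset of its vertices' neighborhoods in $X_i$. Prices, keys, hosting, and the vectors $v_\rho$ depend only on types.

For any $L\ge1$, each side has at most $(L+1)^\Delta$ types of size at most $L$, and at most $n/L$ larger cliques. Taking $L=n^{1/(\Delta+1)}$ shows that there are at most $2^{O(\Delta)}n^{1-2\gamma}$ types.

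We compute the types, their multiplicities, and their prices once, in $O(n+m)$ time. Encode each neighborhood by an integer below $\Delta$, bucket-sort these integers to obtain a sorted string for each clique, and sort the strings lexicographically. Their total length is at most $n$. The prices follow from a histogram of clique sizes.

Keep $2p$ cliques of each type as individual nodes, or all of them if there are fewer. By exchanging cliques of equal type, we may assume that all exceptional pairs of an optimal assignment use individual nodes. Lemma 2.6 thus remains valid if we mark only these nodes.

Merge the remaining cliques of each type into one node. Its source or sink arc has capacity equal to their number. This leaves $q\le2^{O(\Delta)}n^{1-2\gamma}$ nodes.

**Compressing the edges.** After restricting the nodes by their marks and by hosting, tightness and $j$-admissibility both have the form
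$$\sum_{S\subseteq I}\min\{u[S],v[S]\}\ge y_1+y_2-\ell.\tag{3}$$
Here $u,y_1$ belong to the left node and $v,y_2$ to the right node. Condition (3) holds exactly when some family $\Sigma$ of subsets of $I$ satisfies
$$u[S]\le v[S]\quad(S\in\Sigma),\qquad -u[S]\le-v[S]\quad(S\notin\Sigma),$$
$$y_1-\sum_{S\in\Sigma}u[S]\le\sum_{S\notin\Sigma}v[S]-y_2+\ell.$$

For fixed $\Sigma$, these are at most $\Delta+1$ comparisons $a\le b$, with $a$ determined by the left node and $b$ by the right node. After a common shift, write all numbers as nonnegative integers with the same number $O(\log n)$ of bits. Then $a\le b$ if and only if there is a string $\pi$ such that $a$ begins with $\pi0$ and $b+1$ begins with $\pi1$.

A *hub* is specified by $\Sigma$ and one string $\pi$ for each comparison. Each left node has arcs to the hubs whose prefix conditions it meets. Each right node has arcs from the hubs whose prefix conditions it meets. Two nodes satisfy (3) exactly when they share a hub. Every node has $(\log n)^{O(\Delta)}$ hubs, and we identify equal hubs by sorting.

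We use separate hubs for each relation.

- For tightness, all hub arcs are uncolored and have capacity $n$.
- For a label $j$ that is not profitable, all hub arcs have capacity one. Those entering a hub have color $j$.
- For a profitable label $j$, we use the hubs only to find the neighbors of $z_j$, by one traversal from $\mathcal K_j$.

Integral flows with rainbow support that saturate the source arcs exist exactly when $\Gamma$ has a rainbow perfect matching. The network has size $M=q(\log n)^{O(\Delta)}$ and can be built in $q(\log n)^{O(\Delta)}$ time.

*Proof of Theorem 1.2.* For each guess, apply Corollary 2.3 to the compressed network, using the maximum-flow algorithm of [5]. For every $0<\varepsilon\le1$, that algorithm takes at most $c_\varepsilon M^{1+\varepsilon}\log n$ time, where $c_\varepsilon$ depends only on $\varepsilon$. Also,
$$(\log n)^{O(\Delta)}\le(\Delta/\gamma)^{O(\Delta)}n^\gamma\le 2^{2^{O(k)}}n^\gamma.$$
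The total time is therefore at most
$$O(n+m)+c_\varepsilon\,2^{2^{O(k)}}n^{1-\gamma+\varepsilon}.$$
This holds for every such $\varepsilon$, which gives the second bound of the theorem.

For the first bound, take $\varepsilon=\gamma/2$. The last term becomes $g(k)n^{1-\gamma/2}$ for some function $g$. It is at most $n$ if $n^{\gamma/2}\ge g(k)$, and at most $g(k)^{2/\gamma}$ otherwise. ∎

## 3 SETH lower bound for ISI

We prove Theorem 1.3 by a reduction from Orthogonal Vectors. Let $\mathcal A,\mathcal B\subseteq\{0,1\}^g$ each have $N$ vectors, where $g=\lceil\log^2N\rceil$ and $N$ is sufficiently large.

**Construction.** Put $b=\lceil\log_2g\rceil+2$. Choose distinct sets $S_0,\dots,S_g\subseteq[b]$, each of size at least two. Both graphs contain an independent set $x_1,\dots,x_b$. We add cliques whose vertices have labels in $\{0,\dots,g\}$. A vertex with label $j$ is adjacent to $x_i$ exactly when $i\in S_j$.

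- For each $u\in\mathcal A$, the pattern $G_2$ has a clique with one vertex for each label in $\{0\}\cup\{j:u_j=1\}$.
- For each $v\in\mathcal B$, the host $G_1$ has a clique with one vertex for each label in $\{0\}\cup\{j:v_j=0\}$.
- The host also has $N-1$ *full* cliques, each containing every label once.

All degrees so far are less than $L=2N(g+1)+b$. In both graphs, attach $iL$ leaves to $x_i$.

**Correctness.**

**Lemma 3.1.** *The graph $G_2$ has an induced embedding into $G_1$ if and only if some $u\in\mathcal A$ and $v\in\mathcal B$ are orthogonal.*

*Proof.* Suppose $u$ and $v$ are orthogonal. Map the clique of $u$ into that of $v$, preserving labels. Map the other $N-1$ pattern cliques into the full cliques in the same way. Map each $x_i$ and its leaves to their copies. This is an induced embedding.

Conversely, consider an induced embedding. In both graphs, $x_i$ has degree in $[iL,(i+1)L)$, and every vertex other than $x_1,\dots,x_b$ has degree less than $L$. Hence $x_i$ maps to some $x_{i'}$ with $i'\ge i$. Injectivity forces $i'=i$ for all $i$.

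Since the sets $S_j$ are distinct and have size at least two, labeled vertices map to vertices with the same label. Each pattern clique maps into one host clique, and different pattern cliques use different host cliques. There are only $N-1$ full cliques. Thus the clique of some $u\in\mathcal A$ maps into the clique of some $v\in\mathcal B$, and these vectors are orthogonal. ∎

*Proof of Theorem 1.3.* The construction has size $N(\log N)^{O(1)}$ and takes that much time. Removing $x_1,\dots,x_b$ leaves cluster graphs, so $k\le2b=O(\log\log N)$. Consequently $2^{2^{o(k)}}=N^{o(1)}$. The algorithm in the theorem, where we may assume $\varepsilon<1$, would solve Orthogonal Vectors in $N^{2-\varepsilon+o(1)}$ time. This contradicts SETH. ∎

## 4 Conclusions

ISI and MCIS are deterministically FPT for the cluster vertex deletion number, which answers the question in [14]. Both can be solved in linear time for every fixed $k$. Under SETH, the optimal dependence on $k$ for almost-linear time, and for any truly subquadratic time, is double exponential.

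It remains open whether deterministic algorithms can attain the randomized bounds $2^{O(k^2)}n^{O(1)}$ for MCIS and $k^{O(k)}n^{O(1)}$ for ISI. Our reduction makes only $2^{O(k^2)}\log n$ guesses. A deterministic $2^{O(r^2)}M^{O(1)}$-time algorithm for Rainbow Flow would therefore give the optimal bound for MCIS.
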